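# Delocalization in One-Dimensional Tight-Binding Models with Fractal Disorder: Macroscopic Eigenstates and Mobility Edges at Every Fractal Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on the chain with a Weierstrass potential of fractal dimension $D$ [Yamada, arXiv:1602.07926] found mobility edges for $D\le 3/2$ and localized states for $D>3/2$. We study the eigenstates rigorously, for all $1<D<2$ and every disorder strength, and prove that there is no localized phase. In Yamada's setting, all but an arbitrarily small fraction of the eigenstates occupy a number of sites proportional to the system size $N$. Level spacings are $O(1/N)$, and wave packets spread ballistically over macroscopic distances. Sharp mobility edges nevertheless exist for every $D$, provided the total range of the potential is less than the bandwidth. Outside the edges, the mean inverse participation ratios have the exact exponents $\tau(q)=\min\{q-1,\ q(2-D)/(4-D)\}$. For $q>2-D/2$ these exponents jump at the edges.

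## 1 Introduction

Independent random site energies localize every eigenstate of a one-dimensional chain [1]. Whether long-range correlations can prevent this has been discussed since the work of de Moura and Lyra [2]; see the review [3].

García-García and Cuevas related the question to the smoothness of the potential. For the Weierstrass potential, their level statistics indicated a transition at fractal dimension $D=3/2$ [4]. Yamada examined this model through the normalized localization length $\Lambda_N=1/(N\langle\gamma_N\rangle)$, where $\gamma_N$ is the finite-size Lyapunov exponent. He treated the band center in [5] and the other energies in [6]. His numerical conclusion was that for $D\le3/2$ and weak disorder a band of extended states lies between two mobility edges, and that the remaining states are localized, exponentially or by a power law.

However, $\gamma_N$ measures transmission from one end of the sample to the other. A single barrier makes it large without making the eigenstates small. Potential wells and barriers in Gaussian self-affine landscapes were analyzed in [7,8], and the de Moura–Lyra transition was reconsidered in [9]. Closest to our subject, Duthie, Roy and Logan [10] numerically found, in another strongly correlated chain, states that fill segments whose lengths scale nontrivially with $N$. We know of no rigorous result on the eigenstates of the Weierstrass chain.

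Here we bound the distribution of eigenstate intensities at every site and show that the exponent in the bound is sharp. The upper bounds hold for every choice of phases. They show that typical eigenstates are extended on both sides of $D=3/2$ and on both sides of the mobility edges. What changes at the edges is the population of rare, small states.

The reason is that the Weierstrass series has only boundedly many frequencies in each octave. To any fixed order of perturbation theory, it reflects waves only at a sparse set of wave numbers. Removing non-resonant terms order by order is a classical method, used for decaying oscillatory potentials by Harris and Lutz [11] and by Lukic [12]. We need a version for a non-decaying, nowhere differentiable potential that remains valid up to the natural distance from the resonances and band edges.

Section 2 defines the model and Sect. 3 states the results. Section 4 proves the upper bounds, and Sect. 5 treats level spacings and dynamics. Section 6 is a discussion. The lower bound is proved in the appendix.

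## 2 Model

The Hamiltonian is
$$(H\psi)(n)=\psi(n+1)+\psi(n-1)+V_n\psi(n),\qquad 1\le n\le N,$$
with $\psi(0)=\psi(N+1)=0$ and
$$V_n=v(n/N),\qquad v(x)=w\sum_{m\ge0}a^{-m\beta}\sin(2\pi a^mx+\varphi_m).$$
The base $a>1$ is real, and $w>0$ is the disorder strength including its normalization. We write
$$\beta=2-D\in(0,1),\qquad \alpha=\frac{\beta}{2+\beta}.$$
"Almost surely" refers to independent uniform phases $\varphi_m$. The proofs also apply if the series is cut at any index $L$ with $a^L\ge N$, as in [6]. Splitting the series where $a^m|x-y|\approx1$ gives
$$|v(x)-v(y)|\le C|x-y|^\beta. \tag{1}$$

We call the size *commensurate* if $a$ is an integer and $N$ is a power of $a$. This is the setting of [5,6], where $a=2$. For $0<\theta\le1$ put
$$\mathcal L(\theta)=\begin{cases}1+\log(1/\theta)&\text{for commensurate sizes},\\ 1+\log N&\text{otherwise}.\end{cases}$$

Let $v_-$ and $v_+$ be the minimum and maximum of $v$ on $[0,1]$, and set
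$$E_-=v_+-2,\qquad E_+=v_-+2.$$
An energy lies in every local band $(v(x)-2,v(x)+2)$ exactly when $E_-<E<E_+$. Such energies exist when $v_+-v_-<4$. We distinguish two kinds of nondegenerate compact intervals $I$:

- $I$ is *inner* if $I\subset(E_-,E_+)$.
- $I$ is *outer* if its interior meets $(v_--2,v_+-2)\cup(v_-+2,v_++2)$.

The last union contains every energy of $(v_--2,v_++2)$ outside $[E_-,E_+]$.

Let $\psi_j$ be the real normalized eigenstates, with energies $E_j$. The weight of intensities that are at least $1/\ell$ is
$$T_n(\ell,I)=\sum_{j:\,E_j\in I}\psi_j(n)^2\,\mathbf 1\{\psi_j(n)^2\ge1/\ell\},\qquad T(\ell,I)=\frac1N\sum_nT_n(\ell,I).$$
It is nondecreasing in $\ell$ and at most $1$. The mean inverse participation ratios are
$$Z_q(I)=\frac1N\sum_{j:\,E_j\in I}\sum_n|\psi_j(n)|^{2q},\qquad q>1.$$

Positive constants $c,C$ may depend on $a,\beta,w$ and on a parameter $\epsilon$. In statements about an interval $I$ they may also depend on $I$ and $v$. They never depend on $N$, $n$ or $\ell$. We take $N$ large throughout.

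## 3 Results on the size of the eigenstates

### 3.1 Energy dependence: mobility edges

**Theorem 1.** The following hold for every choice of phases and every site $n$.

(a) All eigenstates satisfy $\psi_j(n)^2\le CN^{-\alpha}$. For $\epsilon>0$ and $N^{\alpha+\epsilon}\le\ell\le N$,
$$T_n(\ell,\mathbb R)\le C\,[\mathcal L(\ell/N)]^{C}\,(\ell/N)^{\beta/2}.$$

(b) If $I$ is inner, then $\psi_j(n)^2\le CN^{-\beta}$ for $E_j\in I$. For $1\le\ell\le N$,
$$T_n(\ell,I)\le C\,[\mathcal L(\ell/N)]^{C}\,(\ell/N)^{\beta}.$$

Outside the edges, both exponents in part (a) are sharp.

**Theorem 2.** Almost surely, for every outer $I$, every $\epsilon>0$ and all large $N$,
$$T(\ell,I)\ge N^{-\epsilon}(\ell/N)^{\beta/2}\qquad\text{for }N^{\alpha+\epsilon}\le\ell\le N.$$

**Corollary 3.** Let $q>1$. Almost surely, for every outer $I$,
$$Z_q(I)=N^{-\min\{q-1,\ \alpha q\}+o(1)}.$$
For every choice of phases and every inner $I$,
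$$cN^{1-q}\le Z_q(I)\le N^{-\min\{q-1,\ \beta(q-\beta)\}+o(1)}.$$

Thus the exponent jumps at $E_\pm$ for every $D$ and every $q>1+\beta/2$. For $1+\beta/2<q\le1+\beta$ it is known exactly on both sides: it is $q-1$ inside and $\alpha q$ outside. For the usual choice $q=2$, it equals $(4-2D)/(4-D)$ outside and is at least $D(2-D)$ inside.

### 3.2 System size dependence: no localized phase

Define the *size* of an eigenstate as the least number of sites that carry half of its weight.

**Corollary 4.** For every $D$, $w$ and choice of phases, and for $N^{\alpha+\epsilon-1}\le\theta\le1/4$, the fraction of eigenstates of size at most $\theta N$ is at most
$$C\,[\mathcal L(\theta)]^C\,\theta^{\beta/2}.$$

For commensurate sizes this bound tends to zero with $\theta$, uniformly in $N$. Typical eigenstates are therefore macroscopic. For an arbitrary base and size, all but $o(N)$ eigenstates have size at least $N/(\log N)^{C}$.

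The other usual signs of localization are absent as well. The time-averaged probability of finding the particle within distance $r$ of its starting site is
$$p_n(r,t_0)=\frac2{t_0}\int_0^\infty e^{-2t/t_0}\sum_{|n'-n|\le r}|\langle\delta_{n'},e^{-itH}\delta_n\rangle|^2\,dt .$$

**Theorem 5.** Let the size be commensurate, and let $D$, $w$ and the phases be arbitrary.

(a) For compact $I\subset(v_--2,v_++2)$, every $E\in I$ is within $C/N$ of an eigenvalue.

(b) For every $\delta>0$ there is $\theta>0$ such that, for all large $N$, all $n$ and all $t_0\ge1/\theta$,
$$p_n\big(\theta\min\{t_0,N\},\,t_0\big)\le\delta .$$

Part (a) excludes Poisson statistics on the scale $1/N$, because a Poisson process has arbitrarily long gaps. Part (b) says that the motion is ballistic up to macroscopic distances.

## 4 Distribution of the intensities

### 4.1 Resonant energies and their weight

The measure $\nu_n=\sum_j\psi_j(n)^2\delta_{E_j}$ has total mass one. Define the local wave number $k_n(E)\in[0,\pi]$ by $2\cos k_n(E)=E-V_n$. Above the local band set $k_n=0$, and below it set $k_n=\pi$.

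**Lemma 6.** Let $1/N\le\kappa\le1$ and $k_0\in[0,\pi]$. Put $s=\max\{\sin k_0,\kappa\}$ and $\mu=(N\kappa)^{-\beta}/(s\kappa)$. Then
$$\nu_n\{E:|k_n(E)-k_0|\le\kappa\}\le C\kappa(1+\mu^2).$$

*Proof.* Let $G=(H-E-i\eta)^{-1}$. Let $G^0$ be the same resolvent for the chain whose potential is the constant $V_n$. Write $E+i\eta-V_n=\zeta+\zeta^{-1}$ with $|\zeta|=e^{-\Gamma}<1$, and put $\Delta=|\zeta-\zeta^{-1}|$. From
$$\eta=2\sinh\Gamma\,|\sin\arg\zeta|,\qquad \Delta^2=4(\sinh^2\Gamma+\sin^2\arg\zeta)$$
we get
$$\Delta\ge2\Gamma,\qquad \sinh\Gamma\ge\eta/\Delta. \tag{2}$$
The matrix $G^0$ is symmetric, and for $n_1\le n_2$,
$$G^0_{n_1n_2}=\frac{\zeta^{n_2-n_1}(1-\zeta^{2n_1})(1-\zeta^{2(N+1-n_2)})}{(\zeta-\zeta^{-1})(1-\zeta^{2N+2})}.$$
If $N\Gamma\ge c$, as it will be below, then $|G^0_{nn'}|\le Ce^{-\Gamma|n-n'|}/\Delta$. By (1),
$$Y^2:=\sum_{n'}|G^0_{nn'}|^2(V_{n'}-V_n)^2\le CN^{-2\beta}\Delta^{-2}\Gamma^{-1-2\beta}.$$
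The resolvent identity and $\|G\delta_n\|^2=\operatorname{Im}G_{nn}/\eta$ give $|G_{nn}-G^0_{nn}|\le Y(\operatorname{Im}G_{nn}/\eta)^{1/2}$. Hence
$$\operatorname{Im}G_{nn}\le2\operatorname{Im}G^0_{nn}+Y^2/\eta. \tag{3}$$

*Case $\sin k_0\ge\kappa$.* The energies in question lie within $\eta=4s\kappa$ of $E=V_n+2\cos k_0$. At this point $\Delta\asymp s$, so $\Gamma\ge c\kappa$ by (2). Their weight is at most
$$2\eta\operatorname{Im}G_{nn}\le C\eta/s+2Y^2\le C\kappa(1+\mu^2).$$

*Case $\sin k_0<\kappa$.* Put $\eta=\kappa^2$. The energies in question satisfy $|E-V_n|\ge2-9\eta$. Their weight is at most $\frac2\pi\int\operatorname{Im}G_{nn}\,dE$, taken over the energies with $|E-V_n|\ge2-10\eta$ and $|E|\le\|v\|_\infty+3$. We integrate the two terms of (3).

The eigenstates of the constant chain have intensities at most $2/(N+1)$. At most $CN\sqrt d$ of its eigenvalues lie within $d$ of a band edge. An eigenvalue at distance $d$ from the edges contributes at most $C\min\{1,\eta/d\}$ times its intensity to the integral. Summing over dyadic $d$ bounds the first term by $C\sqrt\eta=C\kappa$.

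For the second term let $d=(|E-V_n|-2)_+$. Then $\Gamma\ge c(\eta+d)^{1/2}$. For $d\le\eta$ this follows from (2) and $\Delta^2\le C\eta$. For $d>\eta$ it follows from $2\cosh\Gamma\ge2+d$. Therefore
$$\int\frac{Y^2}{\eta}\,dE\le\frac{CN^{-2\beta}}{\eta}\int(\eta+d)^{-3/2-\beta}\,dE\le CN^{-2\beta}\eta^{-3/2-\beta}=C\kappa\mu^2.\qquad∎$$

Let $\omega_m=2\pi a^m/N$, and let $m_*=O(\log N)$ be the least index with $a^{m_*\beta}\ge N^2$. The modes with $m>m_*$ contribute $O(N^{-2})$ to $V_n$.

Let $\Omega_p$ be the set of all sums of at most $p$ numbers $\pm\omega_m$ with $m\le m_*$, shifted by $2\pi\mathbb Z$. Repetitions and the empty sum are allowed. For a fixed order $P$, the *resonant* energies at site $n$ are
$$\mathcal B_n(\kappa)=\{E:\operatorname{dist}(2k_n(E),\Omega_P)<\kappa\}.$$
This set contains all energies outside the local band.

The corresponding wave numbers are covered by at most $C[\mathcal L(\kappa)]^P$ intervals $|k-k_0|\le\kappa$. For general sizes this holds because $m_*=O(\log N)$. For commensurate sizes, $\omega_m\in2\pi\mathbb Z$ when $a^m\ge N$, and the terms with $\omega_m\le\kappa/P$ move a sum by at most $\kappa$. Only $O(\mathcal L(\kappa))$ frequencies remain.

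If $\kappa\ge N^{-\alpha}$, then $\mu\le1$ in Lemma 6, so
$$\nu_n(\mathcal B_n(\kappa))\le C\kappa\,[\mathcal L(\kappa)]^P\qquad(N^{-\alpha}\le\kappa\le1). \tag{4}$$

### 4.2 Propagation away from the resonances

**Lemma 7.** Fix $\epsilon>0$ and $P=\lceil2/\epsilon\rceil$. There is $c_1\in(0,1)$ with the following property. Let $0<\kappa\le1$ and $E\notin\mathcal B_{n_0}(\kappa)$. Put $k=k_{n_0}(E)$ and $s=\sin k$, and assume
$$\mu:=\frac{(N\kappa)^{-\beta}}{s\kappa}\le N^{-\epsilon}.$$
Let $J\ni n_0$ be an interval of $R=\lfloor c_1N(s\kappa)^{1/\beta}\rfloor$ sites. Then:

(i) The transfer matrices at energy $E$ between any two sites of $J$ have norm at most $C/s$.

(ii) Every real solution at energy $E$ satisfies $\max_J\psi^2\le CR^{-1}\sum_J\psi^2$.

*Proof.* Put $\rho=s\kappa$. Since $2\pi\mathbb Z\subset\Omega_P$, we have $\kappa\le\pi s$. The assumption on $\mu$ gives $s\ge\rho\ge N^{-1}$ and $sR\ge cN^\epsilon$.

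*Step 1: slow and fast modes.* Let $u_n$ be $E$ minus the part of $V_n$ with $\omega_m\le\kappa$. Geometric summation gives
$$\sum_{\omega_m>\kappa}a^{-m\beta}\le C\mu\rho,\qquad\sum_{\omega_m\le\kappa}\omega_ma^{-m\beta}\le C\mu\rho\kappa .$$
Hence
$$E-V_n=u_n+\mu\rho F_n+O(N^{-2}),\qquad u_{n+1}=u_n+\mu\rho\kappa U_n. \tag{5}$$
Here $F_n$ and $U_n$ are real-valued linear combinations of the $e^{\pm i\omega_mn}$ with $m\le m_*$. The absolute values of their coefficients sum to at most $C$.

*Step 2: local plane waves.* Let $\mathcal D_r$ be the complex disc $|u-2\cos k|<rc_0\rho$, where $c_0\le1/32$ is a small absolute constant. Since $\rho\le\pi s^2$, we have $2s^2\le|4-u^2|\le6s^2$ on $\mathcal D_4$. Thus $u=2\cos\xi(u)$ there, with $\xi$ analytic and
$$|\xi'|\le1/s,\qquad|\xi-k|\le4c_0\kappa .$$
For $\lambda=e^{i\xi}$, non-resonance gives
$$|e^{i\omega}-\lambda^{-2}|\ge c\kappa\qquad(\omega\in\Omega_P). \tag{6}$$

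Define
$$A(u)=\begin{pmatrix}u&-1\\1&0\end{pmatrix},\qquad S(u)=\begin{pmatrix}1&1\\\lambda^{-1}&\lambda\end{pmatrix}.$$
Then $AS=S\operatorname{diag}(\lambda,\lambda^{-1})$, and both $S^{-1}$ and $dS/du$ are $O(1/s)$. For $u\in\mathcal D_3$ and complex $|x|,|y|\le c$ it follows that
$$M(u;x,y):=S(u+\rho\kappa y)^{-1}A(u+\rho x)S(u)=\operatorname{diag}(\lambda,\lambda^{-1})+O\big(\kappa(|x|+|y|)\big). \tag{7}$$
Indeed, the two errors have sizes $\rho|x|/s$ and $\rho\kappa|y|/s^2$.

The matrix $M$ maps the direction $(1,\sigma)$ to $(1,\sigma')$, where
$$\sigma'=\lambda^{-2}\sigma+\kappa f(u;\sigma,x,y).$$
By (7), $f$ is analytic and uniformly bounded for $|\sigma|\le1$ and $|x|,|y|\le c$. It vanishes when $x=y=0$.

*Step 3: an almost invariant direction.* We construct $\sigma(t;u,n)=\sum_{p=1}^Pt^p\sigma_p(u,n)$ so that the defect
$$\mathcal E(t)=\sigma(t;u+t\rho\kappa U_n,n+1)-\lambda^{-2}\sigma(t;u,n)-\kappa f\big(u;\sigma(t;u,n),tF_n,tU_n\big)$$
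is $O(t^{P+1})$.

For finite sums $X=\sum_\omega X_\omega(u)e^{i\omega n}$ use the submultiplicative norm $\|X\|_r=\sum_\omega\sup_{\mathcal D_r}|X_\omega|$. We claim that $\sigma_p$ can be chosen with frequencies in $\Omega_p$ and $\|\sigma_p\|_{3-p/P}\le C$. The coefficient of $t^p$ in $\mathcal E$ vanishes if
$$\sigma_p(u,n+1)-\lambda^{-2}\sigma_p(u,n)=\kappa\,[t^p]f-\sum_{l=1}^{p-1}\frac{(\kappa U_n)^l}{l!}\,\rho^l\partial_u^l\sigma_{p-l}(u,n+1).$$
Every monomial of $f$ contains $x$ or $y$. The right side therefore involves only $\sigma_1,\dots,\sigma_{p-1}$, and its frequencies lie in $\Omega_p$. By induction and Cauchy's estimates, its norm on $\mathcal D_{3-p/P}$ is at most $C\kappa$. Dividing each Fourier coefficient by $e^{i\omega}-\lambda^{-2}$ and using (6) proves the claim.

For $u\in\mathcal D_1$, the function $\mathcal E(t)$ is analytic and uniformly bounded on a disc $|t|\le c$. It vanishes to order $P+1$, so
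$$|\mathcal E(\mu)|\le C\mu^{P+1}\le CN^{-2}.$$

*Step 4: bounded products.* By (1) and (5), a small choice of $c_1$ ensures $u_n\in\mathcal D_1$ for all $n\in J$. Put
$$\sigma^{(n)}=\sigma(\mu;u_n,n)=O(\mu),\qquad B_n=\begin{pmatrix}1&\overline{\sigma^{(n)}}\\\sigma^{(n)}&1\end{pmatrix},$$
$$M_n=S(u_{n+1})^{-1}A(E-V_n)S(u_n)=M(u_n;\mu F_n,\mu U_n)+O(N^{-2}/s).$$
For real $u$ the columns of $S(u)$ are complex conjugates. Hence
$$B_{n+1}^{-1}M_nB_n=\begin{pmatrix}x_n&\bar y_n\\y_n&\bar x_n\end{pmatrix},$$
and Step 3 gives $y_n=O(1/N)$.

The determinant of this matrix is $d_n/d_{n+1}$, where $d_n=(1-|\sigma^{(n)}|^2)\sin\xi(u_n)\asymp s$. Its singular values $|x_n|\pm|y_n|$ are therefore
$$(d_n/d_{n+1})^{1/2}\,(1+O(1/N)).$$
The leading factors telescope. So all products of consecutive $M_n$ within $J$ are bounded, and so are their inverses. This proves (i).

*Step 5: intensity.* Write $(\psi(n),\psi(n-1))^{\mathsf T}=S(u_n)(z_n,\bar z_n)^{\mathsf T}$, so that $\psi(n)=2\operatorname{Re}z_n$. By Step 4, all $|z_n|$ with $n\in J$ are comparable. By (7), for large $N$,
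$$|z_{n+1}-e^{ik}z_n|\le2c_0\kappa|z_n|.$$
Summing $z_{n+1}^2-e^{2ik}z_n^2$ along $J$ gives
$$2s\Big|\sum_Jz_n^2\Big|\le2\max_J|z_n|^2+5c_0\kappa\sum_J|z_n|^2.$$
Since $\kappa\le\pi s$ and $sR\to\infty$, we obtain $|\sum_Jz_n^2|\le\frac12\sum_J|z_n|^2$. Thus
$$\sum_J\psi^2\ge\sum_J|z_n|^2\ge cR\max_J\psi^2 .\qquad∎$$

### 4.3 Proof of Theorem 1 and its corollaries

*Theorem 1(a).* Lemma 6 with $\kappa=N^{-\alpha}$ and $k_0=k_n(E_j)$ gives $\psi_j(n)^2\le CN^{-\alpha}$.

Next put $\kappa=K(\ell/N)^{\beta/2}$ with a large constant $K$. We may assume $\kappa\le1$, since $T_n\le1$. We have $\kappa\ge KN^{-\alpha+\epsilon\beta/2}$.

Take $P=\lceil2/(\epsilon\beta)\rceil$. If $E_j\notin\mathcal B_n(\kappa)$, then $s\ge\kappa/\pi$ and
$$\mu\le\pi N^{-\beta}\kappa^{-2-\beta}\le N^{-\epsilon\beta}.$$
Lemma 7(ii), applied with $J\subset[1,N]$, gives
$$\psi_j(n)^2\le\frac{C}{N\kappa^{2/\beta}}=\frac{C}{K^{2/\beta}\ell}<\frac1\ell .$$
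Only resonant energies therefore contribute to $T_n(\ell,\mathbb R)$, and (4) completes the proof.

*Theorem 1(b).* For $E\in I$ we have $|E-V_n|\le2-c$ at all sites. Hence
$$Q_n=\psi(n)^2+\psi(n-1)^2-(E-V_n)\psi(n)\psi(n-1)$$
is comparable to $\psi(n)^2+\psi(n-1)^2$. The eigenvalue equation gives
$$Q_{n+1}-Q_n=(V_{n+1}-V_n)\psi(n+1)\psi(n)=O(N^{-\beta})\,Q_{n+1}.$$
So $Q_n$ changes by a bounded factor over $N^\beta$ sites, and $\psi_j(n)^2\le CN^{-\beta}$. In particular, $T_n(\ell,I)=0$ for $\ell<cN^\beta$.

For $\ell\ge cN^\beta$ take $\kappa=K(\ell/N)^\beta$. We may assume that $\kappa$ is below a small constant. Now $s\ge c$, both for the energies in $I$ and for the covering intervals that meet $k_n(I)$. Thus
$$\mu\le CN^{-\beta}\kappa^{-1-\beta}\le CN^{-\beta^3}.$$
Lemma 7 with $\epsilon=\beta^3/2$ gives $\psi_j(n)^2\le C/(K^{1/\beta}\ell)<1/\ell$ at non-resonant energies. By Lemma 6, the resonant energies in $I$ have weight at most $C\kappa[\mathcal L(\kappa)]^P$. ∎

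*Corollary 4.* A state of size at most $\theta N$ has weight at least $1/4$ on the sites where its intensity is at least $1/(4\theta N)$. The fraction of such states is thus at most $4T(4\theta N,\mathbb R)$. ∎

*Corollary 3.* A dyadic decomposition of the intensities gives
$$\max_\ell\ \ell^{1-q}\,T(\ell,I)\le Z_q(I)\le N^{1-q}+\sum_{\ell=N,N/2,\dots}(2/\ell)^{q-1}T(\ell,I).$$
Insert Theorem 1, using monotonicity of $T$ for $\ell<N^{\alpha+\epsilon}$. Up to factors $N^{O(\epsilon)}$, the largest term is at $\ell=N$ or at the smallest allowed $\ell$. The latter is of order $N^\alpha$ in general and $N^\beta$ for inner $I$. This gives both upper bounds.

For outer $I$, Theorem 2 at $\ell=N$ and at $\ell=N^{\alpha+\epsilon}$ gives the matching lower bound.

For inner $I$, choose a block of $cN$ sites on which $V$ varies by less than $|I|/4$. Comparison with a constant potential shows that the block has at least $c'N$ eigenvalues in $I$. Decoupling the block is a perturbation of rank at most four, so $H$ also has order $N$ eigenvalues in $I$. Each eigenstate satisfies $\sum_n|\psi_j(n)|^{2q}\ge N^{1-q}$. ∎

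## 5 Level spacing and wave packets

We now prove Theorem 5. Take $\epsilon=\beta/2$ in Lemma 7, and let $\kappa$ be a small constant. For large $N$ the lemma applies to every $E\notin\mathcal B_n(\kappa)$, with $R\ge c_\kappa N$.

*(a)* For $E\in I$, the range of $E-v(x)$ meets $(-2,2)$ in an interval of length at least $c$. The values $2\cos k$ with $\operatorname{dist}(2k,\Omega_P)<2\kappa$ have measure at most $C\kappa[\mathcal L(\kappa)]^P$, which is less than $c$ for small $\kappa$. Hence some $E-v(x)$ in $(-2,2)$ avoids them. By (1), $E\notin\mathcal B_n(\kappa)$ at the site $n$ nearest to $Nx$.

Take $J\subset[1,N]$ from Lemma 7 and a nonzero real solution $\psi$. On $J$, let $\chi$ be the distance to the nearer endpoint divided by $R$. Set $\chi=0$ elsewhere. Then
$$\|(H-E)\chi\psi\|\le2R^{-1}\|\psi\|_{\ell^2(J)}.$$
By Lemma 7(ii), the $cR$ sites nearest the endpoints carry at most half of the weight on $J$. So $\|\chi\psi\|\ge c\|\psi\|_{\ell^2(J)}$, and the spectrum comes within $C/R$ of $E$.

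*(b)* We pass from transfer matrices to dynamics through Parseval's identity, following Damanik and Tcheremchantsev [13]. Put $\eta=1/t_0$ and $g=(H-E-i\eta)^{-1}\delta_n$. Then
$$p_n(r,t_0)=\frac\eta\pi\int\sum_{|n'-n|\le r}|g(n')|^2\,dE,\qquad\frac\eta\pi\int\|g\|^2\,dE=1.$$

By (4), fix $\kappa$ so that $\nu_n(\mathcal B_n(2\kappa))\le\delta/2$. The set $\mathcal B_n(\kappa)$ is at distance at least $c\kappa^2$ from the complement of $\mathcal B_n(2\kappa)$. Since $\frac\eta\pi\|g\|^2$ is the Poisson integral of $\nu_n$, resonant energies contribute at most $\delta/2+C_\kappa\eta$.

The other energies form a set of measure at most $4$. For them, Lemma 7(i) and Gronwall's inequality bound the transfer matrices at $E+i\eta$ by $C_\kappa$ within distance $r_0=c_\kappa\min\{t_0,N\}$ of $n$.

The vector $g$ solves the homogeneous equation on each side of $n$. One side, say the right, has at least $N/3$ sites. Hence
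$$|g(n)|^2+|g(n+1)|^2\le C_\kappa\|g\|^2/r_0 .$$
The equation at $n$ then controls $g(n-1)$. Propagating on both sides gives
$$|g(n')|^2\le C_\kappa(1+\|g\|^2/r_0)\qquad(|n'-n|\le r_0).$$
For $1\le r\le r_0$, these energies therefore contribute at most $C_\kappa r(\eta+1/r_0)$.

With $r=\theta\min\{t_0,N\}$ and $t_0\ge1/\theta$, the total is at most $\delta/2+C_\kappa\theta$. Choose $\theta$ small. ∎

## 6 Summary and discussion

The Weierstrass chain has no phase of localized eigenstates at any fractal dimension or disorder strength. Its mobility edges are the sample-dependent energies $\max v-2$ and $\min v+2$. They separate two kinds of extended spectrum. Outside them, a vanishing fraction of trapped states, with sizes down to $N^{\alpha}$ at the level of exponents, controls the higher moments. Between them, every state has size at least $cN^\beta$.

This is compatible with the decay of $\Lambda_N$ seen outside the edges in [6]. The known limiting eigenvalue distribution for slowly varying coefficients [14], together with the Thouless formula, gives
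$$\gamma_N(E)\to\int_0^1\operatorname{arccosh}\max\{1,|E-v(x)|/2\}\,dx\qquad\text{in }L^1_{\rm loc}(dE).$$
The limit is positive exactly outside $[E_-,E_+]$. It measures tunnelling through the forbidden regions, while typical eigenstates remain macroscopic in the allowed ones.

Several points are left open:

- We do not determine the end-to-end transmission between the edges.
- For inner intervals and $q>1+\beta$, we obtain only a bound on the exponent of $Z_q$.
- We do not know whether the factors of $\log N$ are necessary for incommensurate sizes.

The constants have not been tracked, and the exponent $\beta/2$ is only $0.15$ at $D=1.7$. Many states may therefore look localized in small samples.

## Appendix A: Potential roughness and trapped eigenstates

This appendix proves Theorem 2. We first show that wells occur everywhere and on all scales.

**Lemma 8.** There is an integer $K$ such that, for every choice of phases and every $h=a^{-m}$, each interval of length $(K+1)h$ contains points $x_-<x_0<x_+$, at least $h/2$ apart, with
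$$v(x_\pm)\ge v(x_0)+wh^\beta/12.$$

*Proof.* Let $x_1$ be the left endpoint, and put $g(x)=v(x+h/2)-v(x)$. The amplitudes of the modes of $g$ sum to at most $Ch^\beta$. The coefficient of $e^{2\pi ix/h}$ has modulus $wh^\beta$, and all other frequencies differ from $1/h$ by at least $(1-1/a)/h$. For large $K$,
$$\frac1{Kh}\int_{x_1}^{x_1+Kh}|g|\,dx\ge\frac1{Kh}\Big|\int_{x_1}^{x_1+Kh}g\,e^{-2\pi ix/h}\,dx\Big|\ge\frac{wh^\beta}2 .$$
So for some $x\in[x_1,x_1+h/2]$, the sequence $y_p=v(x+ph/2)$, $0\le p\le2K$, has total variation at least $Kwh^\beta$.

The majorant
$$\tilde y_p=\min\Big\{\max_{p'\le p}y_{p'},\ \max_{p'\ge p}y_{p'}\Big\}$$
first increases and then decreases. By (1), its variation is at most $C(Kh)^\beta$. Hence
$$Kwh^\beta\le C(Kh)^\beta+2\sum_p(\tilde y_p-y_p).$$
Since $\beta<1$, for large $K$ some $p$ has $\tilde y_p-y_p\ge wh^\beta/12$. ∎

Next we must prevent many wells from hybridizing. Comparing the derivatives of two eigenvalues is the idea behind the decorrelation estimates of Klopp [15]. Let $H_J$ be the restriction of $H$ to an interval $J$, and put $\eta=N^{-12}$.

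**Lemma 9.** Almost surely, for every $\epsilon>0$ and all large $N$, no interval of length $2\eta$ contains more than $N^\epsilon$ eigenvalues of $H$.

*Proof.* It suffices to treat rational $\epsilon=4\delta<1$. Suppose that an energy interval $I_0$ of length $2\eta$ contains more than $N^{4\delta}$ eigenvalues.

Take the least $n$ for which $H_{[1,n]}$ has an eigenvalue in $I_0$. Delete site $n$ and use interlacing. Since $H_{[1,n-1]}$ has no eigenvalue in $I_0$, the count for $H_{[n+1,N]}$ is at least the original count minus one. Iterating gives more than $N^{4\delta}$ disjoint lattice intervals, each with an eigenvalue in $I_0$.

At least $N^{4\delta}/(1+\log_2N)$ of them have lengths within a factor two of each other. Split these into at least $N^\delta$ groups, each of at least $N^{2\delta}$ consecutive intervals. One group spans at most $N^{1-\delta}$ sites. Its first and last members $J,J'$ have left endpoints $n$ and $n'=n+d$ with
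$$d\le N^{1-\delta},\qquad |J|,|J'|\le4N^{-2\delta}d. \tag{8}$$

Now fix any pair satisfying (8) and one labelled eigenvalue of each of $H_J$ and $H_{J'}$. Let $\Delta$ be their difference. These eigenvalues are simple, and hence smooth in the phases.

Consider the $m_0=\lceil10/\delta\rceil$ largest indices $m$ with $\omega_md\le\pi$. They exist for large $N$, by (8). They satisfy $\sin(\omega_md/2)\ge c$ and $a^{-m\beta}\ge1/N$. The Hellmann–Feynman formula gives
$$\frac{\partial\Delta}{\partial\varphi_m}=2wa^{-m\beta}\Big[\sin\frac{\omega_md}2\,\sin\Big(\varphi_m+\frac{\omega_m(n+n')}2\Big)+O(N^{-2\delta})\Big].$$
The second sine has modulus at least $N^{-\delta}$ on two arcs of $\varphi_m$. On each arc the derivative has a fixed sign and modulus at least $N^{-2}$, whatever the other phases are.

The probability that all $m_0$ phases miss their arcs is at most $(CN^{-\delta})^{m_0}$. Therefore
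$$\mathbb P(|\Delta|\le2\eta)\le(CN^{-\delta})^{m_0}+C\eta N^2\le CN^{-10}.$$
There are at most $N^6$ choices of intervals and labels. The Borel–Cantelli lemma completes the proof. ∎

*Proof of Theorem 2.* The substitution $\psi(n)\mapsto(-1)^n\psi(n)$ exchanges the two band edges and changes the signs of $E$ and $v$. So we may assume that there is a nondegenerate compact interval $X\subset(0,1)$ with $v(X)-2$ contained in the interior of $I$.

Let $N^{\alpha+3\epsilon}\le\ell\le N$. Choose $h=a^{-m}$ with $b:=Nh\asymp\ell N^{-2\epsilon}$, and put $\delta=wh^\beta/12$. Then $b\sqrt\delta\ge cN^\epsilon$. Lemma 8 supplies at least $c/h$ disjoint wells in $X$.

For one well, let $J$ be the set of sites in $[Nx_-,Nx_+]$, so that $|J|\le Cb$. By (1):

- $V\le v(x_0)+\delta/4$ on $cb$ sites around $Nx_0$;
- $V\ge v(x_0)+3\delta/4$ on $cb$ sites at each end of $J$.

The min–max principle, applied with sine waves on the central sites, shows that $H_J$ has $\mathcal N\ge cb\sqrt\delta$ eigenvalues $e\le v(x_0)-2+\delta/2$. They are all at least $\min_JV-2$. For large $N$, their $\eta$-neighborhoods therefore lie in $I$.

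Let $\phi$ be a corresponding normalized eigenvector. On the end portions of $J$,
$$|\phi(n+1)|+|\phi(n-1)|\ge(2+\delta/4)|\phi(n)|.$$
Starting from the Dirichlet zero, induction shows that $|\phi|$ grows inward by a factor of at least $1+c\sqrt\delta$ at each step. Its endpoint values are thus at most $e^{-cN^\epsilon}$. After extension by zero,
$$\|(H-e)\phi\|\le2e^{-cN^\epsilon}.$$
At least half of the spectral weight of $\phi$ therefore lies within $\eta$ of $e$.

Let $\mathcal S$ be the set of $j$ for which $E_j$ is within $\eta$ of one of these $\mathcal N$ eigenvalues. Lemma 9 gives $|\mathcal S|\le\mathcal NN^\epsilon$. The vectors $\phi$ are orthonormal and supported in $J$, so Bessel's inequality gives
$$\sum_{j\in\mathcal S}\sum_{n\in J}\psi_j(n)^2\ge\mathcal N/2 .$$
The terms smaller than $1/\ell$ contribute at most $C\mathcal NN^\epsilon b/\ell\le\mathcal N/4$. Hence $\sum_{n\in J}T_n(\ell,I)\ge\mathcal N/4$.

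Summing over the disjoint wells,
$$T(\ell,I)\ge\frac{c\,b\sqrt\delta}{Nh}\ge c\,h^{\beta/2}\ge cN^{-\epsilon}(\ell/N)^{\beta/2}.$$
Since $\epsilon>0$ is arbitrary, the theorem follows. ∎
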